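\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}

\title{Robust (Rainbow) Subdivisions of Optimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every odd $\ell$, every graph with $n$ vertices and at least $n^{1+\alpha}$ edges contains the $\ell$-subdivision of $K_t$ with $t=\Omega_\ell\big(n^{\alpha/2-(1-\alpha)/(2\ell)}\big)$. If the edges are properly colored, the subdivision can be chosen to be rainbow. In particular, $t=n^{\Theta(\alpha)}$ is attained with $\ell=O(1/\alpha)$. This solves a problem of Tomon, whose theorem requires $\ell=\Omega(\frac1\alpha\log\frac1\alpha)$. We also give constructions showing that our range $\ell+1>1/\alpha$ for a polynomially large clique is exactly the right one, that our exponent is always within a factor $2$ of the optimal exponent, and that the latter equals $\frac{\alpha}{2}-\Theta(\frac{1-\alpha}{\ell})$ throughout this range.

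The proof uses no expanders. We take a random closed walk, condition on two antipodal vertices, and sample the branch vertices from the distribution of a vertex halfway between them.
\end{abstract}

\section{Introduction}

A basic question of extremal graph theory is how many edges force an $n$-vertex graph to contain a given subgraph. This paper is about the case in which the subgraph is a subdivided clique, whose paths have a fixed length and whose order is a power of $n$. The \emph{$\ell$-subdivision} of a graph or multigraph $F$ is obtained by replacing the edges of $F$ with internally disjoint paths, each having $\ell$ internal vertices. The original vertices of $F$ are the \emph{branch vertices}.

\subsection{Robust subdivisions}

Strengthening a theorem of Mader \cite{Mader}, Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} showed that average degree $d$ forces a subdivision of $K_t$ with $t=\Omega(\sqrt d)$. If the paths are to have bounded length, then graphs of large girth show that $d$ must be a power of $n$. For fixed $t$, this regime was studied by Kostochka and Pyber \cite{KP}, Jiang \cite{Jiang}, and Jiang and Seiver \cite{JiSe}. Eventually, Janzer \cite{JLong} proved that if $k$ is even and $F$ is a fixed multigraph, then $O_{F,k}(n^{1+1/k})$ edges force the $(k-1)$-subdivision of $F$, and that the exponent can be lowered by some $\epsilon(F,k)>0$ if $F$ is simple. At the other end of the scale, Alon, Krivelevich and Sudakov \cite{AKS} proved that $\delta n^2$ edges force the $1$-subdivision of $K_t$ with $t=\Omega(\delta\sqrt n)$.

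Tomon \cite{Tomon} connected these two lines of research. The main theorem of \cite{Tomon} states that there are constants $c_1,c_2>0$ such that for $\alpha\in(0,1/2)$, odd $\ell\geq\frac{c_1}{\alpha}\log\frac1\alpha$ and large $n$, any $n$-vertex graph with $n^{1+\alpha}$ edges contains the $\ell$-subdivision of $K_t$ with $t\geq n^{c_2\alpha}$. His argument also gives $t=n^{\alpha/2-\epsilon}$ once $\ell$ is of order $\frac1\epsilon\log\frac1\epsilon$. He posed the problem of achieving $t=n^{\Theta(\alpha)}$ with $\ell=O(1/\alpha)$, which to our knowledge has remained open. Our main theorem solves it.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, let $\ell$ be an odd positive integer, and let $G$ be a graph with $n$ vertices and at least $n^{1+\alpha}$ edges. Then $G$ contains the $\ell$-subdivision of $K_t$ for every positive integer
\[
t\leq \frac{1}{12(\ell+1)^{3/2}}\; n^{\frac{\alpha}{2}-\frac{1-\alpha}{2\ell}}.
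\]
\end{theorem}

For large $n$, this gives $t\geq n^{\alpha/4}$ if $\ell\geq 2/\alpha$, and $t\geq n^{\alpha/2-\epsilon}$ if $\ell\geq 1/(2\epsilon)$. The case $\ell=1$ is the theorem of Alon, Krivelevich and Sudakov, up to the constant factor. Our second result limits how far Theorem \ref{thm:main} can be improved, even if shorter paths are allowed.

\begin{theorem}\label{thm:upper}
Let $\ell$ be a positive integer, $\frac{1}{\ell+1}\leq\alpha<1$ and $\epsilon>0$, and set
\[
\beta=\min\left\{\alpha-\frac{1-\alpha}{\ell},\ \frac{\alpha}{2}-\frac{1-\alpha}{6\ell+4}\right\}.
\]
For every sufficiently large $n$, there is a graph with $n$ vertices and at least $n^{1+\alpha}$ edges which, for $t>n^{\beta+\epsilon}$, contains no subdivision of $K_t$ with every edge subdivided at most $\ell$ times.
\end{theorem}

Thus, for odd $\ell$, Theorem \ref{thm:main} is sharp in the following three respects.
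\begin{itemize}
\item The $\ell$-subdivision of a clique of order $n^{\Omega(1)}$ is guaranteed if and only if $\ell+1>1/\alpha$. (For $\alpha\leq\frac1{\ell+1}$, apply Theorem \ref{thm:upper} with $\frac1{\ell+1}$ in place of $\alpha$, which gives $\beta=0$.)
\item In this whole range, our exponent is at least half of the optimal one.
\item The amount by which the optimal exponent falls short of $\alpha/2$ lies between $\frac{1-\alpha}{6\ell+4}$ and $\frac{1-\alpha}{2\ell}$. So for fixed $\alpha$, the least length which guarantees $t=n^{\alpha/2-\epsilon}$ is $\Theta(1/\epsilon)$, and no bounded length guarantees the order $\sqrt d$ of \cite{BT,KS}.
\end{itemize}

\subsection{Rainbow subdivisions}

An edge coloring is \emph{proper} if each color class is a matching, and a subgraph is \emph{rainbow} if its edges have distinct colors. Tur\'an problems for rainbow subgraphs of properly colored graphs go back to Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}. Janzer \cite{JRainbow} confirmed their conjecture that $O_k(n^{1+1/k})$ edges force a rainbow cycle of length $2k$.

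Rainbow clique subdivisions were first considered by Jiang, Methuku and Yepremyan \cite{JMY}. After improvements in \cite{JLMY,Tomon,Wang}, Kuang and Wang \cite{KW} proved that average degree $Ct^2\log n(\log\log n)^6$ forces a rainbow subdivision of $K_t$ with paths of length $O(\log n\log\log n)$. For paths of bounded length, Tomon \cite{Tomon} proved a rainbow version of his theorem, again for $\ell=\Omega(\frac1\alpha\log\frac1\alpha)$. We deduce Theorem \ref{thm:main}, together with its rainbow version, from the following more general statement.

\begin{theorem}\label{thm:rainbow}
Let $k\geq2$ be even, and let $F$ be a multigraph with $m\geq1$ edges, no loops and no isolated vertices. Every properly edge colored graph with $n$ vertices and at least
\[
(256k^3m)^{1-1/k}\, n^{1+1/k}
\]
edges contains a rainbow $(k-1)$-subdivision of $F$.
\end{theorem}

Here both $k$ and $F$ may depend on $n$. When they are fixed, Theorem \ref{thm:rainbow} is a common generalization of Janzer's theorems on subdivided multigraphs \cite{JLong} and on rainbow even cycles \cite{JRainbow}.

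The closest earlier argument is that of Jiang, Letzter, Methuku and Yepremyan \cite{JLMY}, who combine a weighted form of Janzer's cycle counting with the mixing of random walks in an expander. Both there and in \cite{Tomon}, the paths have to be long enough to reach a large part of the graph. We replace this step with a symmetry of the random closed walk, which is available at every even length $k$.

\bigskip
\noindent\textbf{Organization of the paper.} Theorems \ref{thm:rainbow} and \ref{thm:main} are proved in Section \ref{sect:rainbow}. Section \ref{sect:constructions} contains the two constructions behind Theorem \ref{thm:upper}, and Section \ref{sect:remarks} lists some open problems.

\section{Finding rainbow subdivisions}\label{sect:rainbow}

\subsection{Preliminaries}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $[s]=\{1,\dots,s\}$. The length of a path or walk is its number of edges. We use the Motzkin--Straus theorem in the following form.

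\begin{lemma}[\cite{MS}]\label{lemma:MS}
Let $\Gamma$ be a graph with clique number $\omega$, and let $P,P'$ be independent, identically distributed random vertices of $\Gamma$. Then $P$ and $P'$ are equal or nonadjacent with probability at least $1/\omega$.
\end{lemma}

We also need a standard trace inequality.

\begin{lemma}\label{lemma:trace}
Let $B,W$ be real symmetric matrices of the same size, and let $a,b\geq0$ be integers with $a+b$ even. Then $\tr(BW^aBW^b)\leq\tr(B^2W^{a+b})$.
\end{lemma}

\begin{proof}
Assume that $a+b>0$. After an orthogonal change of basis, $W$ is diagonal with entries $\lambda_i$. By the weighted AM--GM inequality and the symmetry of $B$,
\[
\tr(BW^aBW^b)=\sum_{i,j}B_{ij}^2\lambda_j^a\lambda_i^b\leq\sum_{i,j}B_{ij}^2\,\frac{a\lambda_j^{a+b}+b\lambda_i^{a+b}}{a+b}=\tr(B^2W^{a+b}).\qedhere
\]
\end{proof}

In the rest of this section, $k\geq2$ is even and $G$ is a properly edge colored graph.

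\begin{definition}(\emph{Bundles and costs})
For distinct $x,y\in V(G)$, an \emph{$xy$-bundle} is a family of internally disjoint paths of length $k$ from $x$ to $y$ whose union is rainbow. Let $\kappa(x,y)$ be the largest size of an $xy$-bundle, and set $\kappa(x,x)=0$. The \emph{cost} of a pair of vertices, and of a probability distribution $\mu$ on $V(G)$, are
\[
w(x,y)=\frac{1}{\max\{1,\kappa(x,y)\}}\qquad\text{and}\qquad w(\mu)=\sum_{x,y\in V(G)}\mu(x)\mu(y)w(x,y).
\]
\end{definition}

\noindent\textbf{Outline of the proof of Theorem \ref{thm:rainbow}.} A suitably weighted random closed walk $v_0v_1\dots v_{2k-1}$ fails to be a rainbow cycle only with some small probability $\gamma$. Given $v_0$ and $v_k$, the two halves of the walk are independent and identically distributed, so Lemma \ref{lemma:MS} shows that the expected cost of the pair $(v_0,v_k)$ is at most $\gamma$. On the other hand, given $v_{k/2}$ and $v_{3k/2}$, the vertices $v_0$ and $v_k$ are themselves independent and identically distributed. This yields a distribution of cost at most $\gamma$. We sample the branch vertices from such a distribution, and then connect them greedily.

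\subsection{Random closed walks}

Suppose that $G$ has at most $n$ vertices and minimum degree at least $d>0$, and set
\begin{equation}\label{equ:gamma}
\gamma=\frac{4k^2}{d}\left(\frac nd\right)^{1/(k-1)}.
\end{equation}
Let $W$ be the normalized adjacency matrix of $G$, that is, $W(u,v)=(\deg(u)\deg(v))^{-1/2}$ if $uv\in E(G)$, and $W(u,v)=0$ otherwise. Write $T_j=\tr(W^j)$. The \emph{weight} of a walk is the product of the entries of $W$ along its edges, so the closed walks $(v_0,\dots,v_{2k-1},v_{2k}=v_0)$ have total weight $T_{2k}$. Let $C$ be one of these closed walks, chosen at random with probability proportional to its weight.

The next lemma is a variant of known estimates. The method is due to Janzer \cite{JRainbow}, and these weights appear in \cite{JLMY}. Our bounds for a repeated vertex or color are spectral forms of inequalities of Janzer and Sudakov \cite{JS} and Kim, Lee, Liu and Tran \cite{KLLT}.

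\begin{lemma}\label{lemma:cycle}
The probability that $C$ is not a rainbow cycle of length $2k$ is at most $\gamma$.
\end{lemma}

\begin{proof}
For every vertex $v$, we have
\begin{equation}\label{equ:return}
W^2(v,v)=\sum_{u\in N(v)}\frac{1}{\deg(u)\deg(v)}\leq\frac1d,
\end{equation}
and so $T_2\leq n/d$. The vector $(\sqrt{\deg(v)})_{v}$ is an eigenvector of $W$ with eigenvalue $1$, and so $T_{2k}\geq1$. H\"older's inequality, applied to the eigenvalues, gives $T_{2k-2}\leq T_2^{1/(k-1)}T_{2k}^{(k-2)/(k-1)}$. Hence
\begin{equation}\label{equ:ratio}
\frac{T_{2k-2}}{T_{2k}}\leq\left(\frac{T_2}{T_{2k}}\right)^{1/(k-1)}\leq\left(\frac nd\right)^{1/(k-1)}.
\end{equation}

Fix $0\leq i<j\leq 2k-1$, and let $a=j-i$ and $b=2k-a$. The closed walks with $v_i=v_j$ have total weight $\sum_vW^a(v,v)W^b(v,v)$, which is $0$ if $a=1$ or $b=1$. Suppose that $a,b\geq 2$. Let $E_v$ be the matrix whose only nonzero entry is a $1$ in position $(v,v)$, and let $B=WE_vW$. By Lemma \ref{lemma:trace},
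\[
W^a(v,v)W^b(v,v)=\tr(BW^{a-2}BW^{b-2})\leq\tr(B^2W^{2k-4})=W^2(v,v)W^{2k-2}(v,v).
\]
Summing over $v$ and using (\ref{equ:return}), we see that these walks have total weight at most $T_{2k-2}/d$.

For a color $c$, let $W_c$ be obtained from $W$ by keeping the entries that correspond to edges of color $c$, and replacing the others with $0$. As the coloring is proper, each $W_c^2$ is diagonal, and $\sum_cW_c^2$ is the diagonal matrix with entries $W^2(v,v)$. By Lemma \ref{lemma:trace} and (\ref{equ:return}), the closed walks in which $v_iv_{i+1}$ and $v_jv_{j+1}$ have the same color have total weight
\[
\sum_c\tr(W_cW^{a-1}W_cW^{b-1})\leq\sum_c\tr(W_c^2W^{2k-2})\leq\frac{T_{2k-2}}{d}.
\]

Therefore, $C$ repeats a vertex or a color with probability at most $2\binom{2k}{2}\frac{T_{2k-2}}{dT_{2k}}$, which is at most $\gamma$ by (\ref{equ:ratio}).
\end{proof}

The following lemma is the main new step. Its second half can be viewed as dependent random choice \cite{FS}, with two antipodal vertices of $C$ in the role of the randomly chosen vertices.

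\begin{lemma}\label{lemma:key}
There is a probability distribution $\mu$ on $V(G)$ with $w(\mu)\leq\gamma$.
\end{lemma}

\begin{proof}
First, condition on $v_0=x$ and $v_k=y$, where $W^k(x,y)>0$. Then $P=(v_0,v_1,\dots,v_k)$ and $P'=(v_{2k},v_{2k-1},\dots,v_k)$ are independent walks of length $k$ from $x$ to $y$, each chosen with probability proportional to its weight. Let $\Gamma$ be the graph whose vertices are all walks of length $k$ from $x$ to $y$, two of them being adjacent if together they form a rainbow cycle of length $2k$. If $x=y$, then $\Gamma$ has no edges. Otherwise, every clique of $\Gamma$ with at least two vertices is an $xy$-bundle. In both cases, the clique number of $\Gamma$ is at most $1/w(x,y)$. By Lemma \ref{lemma:MS}, the conditional probability that $C$ is not a rainbow cycle of length $2k$ is at least $w(x,y)$. Averaging over $(x,y)$ and applying Lemma \ref{lemma:cycle}, we get
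\[
\mathbb{E}\big(w(v_0,v_k)\big)\leq\gamma.
\]

Now let $h=k/2$, and condition instead on $v_h=z$ and $v_{3h}=z'$, where $W^k(z,z')>0$. We have
\[
\mathbb{P}(v_0=x,\ v_h=z,\ v_k=y,\ v_{3h}=z')=\frac{W^h(z,x)W^h(x,z')\cdot W^h(z,y)W^h(y,z')}{T_{2k}}.
\]
Thus $v_0$ and $v_k$ are conditionally independent, and both have the distribution
\[
\mu_{z,z'}(x)=\frac{W^h(z,x)W^h(x,z')}{W^k(z,z')}.
\]
It follows that $\mathbb{E}(w(v_0,v_k))$ is a weighted average of the numbers $w(\mu_{z,z'})$, so one of them is at most $\gamma$.
\end{proof}

\subsection{Embedding the subdivision}

Next, we turn a distribution of small cost into a subdivision. The idea of charging a pair the reciprocal of its number of connections, and serving the most expensive pairs first, is taken from \cite{AKS}. In our setting, we must also prevent the branch vertices from destroying the small bundles.

\begin{lemma}\label{lemma:embed}
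Let $F$ be a multigraph with $m\geq1$ edges, no loops and no isolated vertices, and let $\eta=1/(64km)$. If some probability distribution on $V(G)$ has cost at most $\eta$, then $G$ contains a rainbow $(k-1)$-subdivision of $F$.
\end{lemma}

\begin{proof}
Let $\mu$ be a distribution of minimum cost. The sum $\sum_yw(x,y)\mu(y)$ takes the same value for all $x$ in the support of $\mu$, since otherwise moving a small mass between two such vertices would lower the cost. This common value is $w(\mu)$. As $w(x,x)=1$, we conclude that $\mu(x)\leq w(\mu)\leq\eta$ for every $x$.

Define a random injection $\phi:V(F)\to V(G)$ by going through the vertices of $F$ in a fixed order, and sampling each image from $\mu$ conditioned on avoiding the earlier images. As $v(F)\leq2m$, the earlier images always have total mass at most $2m\eta\leq1/2$. Hence, for distinct $a_1,\dots,a_j\in V(F)$ and any sets $S_1,\dots,S_j\subset V(G)$,
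\begin{equation}\label{equ:product}
\mathbb{P}\big(\phi(a_i)\in S_i\text{ for all }i\in[j]\big)\leq\prod_{i=1}^j2\mu(S_i).
\end{equation}

For each pair of distinct vertices $\{x,y\}$, fix an $xy$-bundle $\mathcal P_{xy}$ of size $\kappa(x,y)$. Say that a path is \emph{blocked} if one of its internal vertices is in the image of $\phi$. An edge $ab$ of $F$ is \emph{bad} if at least half of the paths in $\mathcal P_{\phi(a)\phi(b)}$ are blocked; this includes the case in which the bundle is empty.

Fix an edge $ab$ of $F$ and distinct $x,y\in V(G)$, and let $\kappa=\kappa(x,y)$ and $j=\lceil\kappa/2\rceil$. Suppose that $\phi(a)=x$, $\phi(b)=y$ and $ab$ is bad. Then there are $j$ paths in $\mathcal P_{xy}$, and $j$ vertices of $F$ that are mapped into their respective interiors. These vertices differ from $a$ and $b$, and from each other, because the interiors are disjoint. Each interior has mass at most $k\eta$. By (\ref{equ:product}) and $4km\eta=1/16$, the probability of this event is at most
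\[
4\mu(x)\mu(y)\binom{\kappa}{j}(2m)^j(2k\eta)^j\leq4\mu(x)\mu(y)\,2^{\kappa}\,16^{-\kappa/2}\leq4\mu(x)\mu(y)w(x,y).
\]
Summing over $x,y$ and over the edges of $F$, the probability that there is a bad edge is at most $4m\eta\leq1/32$.

Let $Z=\sum_{ab\in E(F)}w(\phi(a),\phi(b))$. By (\ref{equ:product}), we have $\mathbb{E}(Z)\leq4m\eta=1/(16k)$, so $Z\geq1/(4k)$ holds with probability at most $1/4$. Thus, we can fix $\phi$ such that there are no bad edges and $Z<1/(4k)$.

List the edges of $F$ as $e_1,\dots,e_m$ so that the sizes of their bundles satisfy $1\leq\kappa_1\leq\dots\leq\kappa_m$. Then $i/\kappa_i\leq Z$, which gives $\kappa_i>4ki$. So the bundle of $e_i$ contains more than $2ki$ paths that are not blocked. We pick one of them for $i=1,\dots,m$ in turn. The paths picked before step $i$ use $(i-1)(k-1)$ internal vertices and $(i-1)k$ colors, and each of these appears on at most one path in the bundle of $e_i$. As $(i-1)(2k-1)<2ki$, some path that is not blocked avoids all of them. The $m$ chosen paths form a rainbow $(k-1)$-subdivision of $F$.
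\end{proof}

\subsection{Proofs of the subdivision theorems}

\begin{proof}[Proof of Theorem \ref{thm:rainbow}]
Let $d=(256k^3m)^{1-1/k}n^{1/k}$. The graph has at least $dn$ edges, so repeatedly deleting vertices of degree less than $d$ leaves a nonempty subgraph $G$ of minimum degree at least $d$. For this $d$, the quantity in (\ref{equ:gamma}) is
\[
\gamma=\frac{4k^2n^{1/(k-1)}}{d^{k/(k-1)}}=\frac{1}{64km}.
\]
The theorem now follows from Lemmas \ref{lemma:key} and \ref{lemma:embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $t\geq2$. Let $k=\ell+1$ and $m=\binom t2$. The assumption on $t$ gives
\[
256k^3m\leq128k^3t^2\leq n^{\alpha-(1-\alpha)/\ell}=n^{(k\alpha-1)/(k-1)},
\]
and hence $(256k^3m)^{1-1/k}n^{1+1/k}\leq n^{1+\alpha}$. By Theorem \ref{thm:rainbow}, every proper edge coloring of $G$ contains a rainbow $\ell$-subdivision of $K_t$.
\end{proof}

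\section{Graphs without large short subdivisions}\label{sect:constructions}

In this section, we prove Theorem \ref{thm:upper}. Fix an integer $k=\ell+1\geq2$, not necessarily even, and a real number $\rho>k$. Implicit constants may depend on $k$, $\rho$ and $\alpha$. Call a subdivision \emph{short} if all of its paths have length at most $k$. We use the following Chernoff bounds (see \cite[Chapter 4]{MU}): if $Y$ is binomial with mean $\nu$, then
\[
\mathbb{P}(Y\leq\nu/2)\leq e^{-\nu/8},\qquad \mathbb{P}(Y\geq2\nu)\leq e^{-\nu/3},\qquad \mathbb{P}(Y\geq u)\leq2^{-u}\ \text{ for }u\geq6\nu.
\]

\noindent\textbf{Outline of the proof of Theorem \ref{thm:upper}.} We replace each vertex of a sparse random graph by $b$ copies. (Blow-ups of sparse graphs were used in a similar way for theta graphs by Bukh and Tait \cite{BuTa}.) In a short subdivision of $K_t$ with $t$ much larger than $\sqrt b$, a positive proportion of the branch vertices must be copies of the same vertex. This gives $t=O(b)$, which is the first bound. For the second, we thin out the blow-up so that copies of the same vertex also become hard to connect.

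\subsection{Blow-ups of sparse random graphs}

\begin{lemma}\label{lemma:base}
There is $c=c(k,\rho)>0$ such that for every sufficiently large integer $g$, there is a graph $H$ on $M=\lceil g^\rho\rceil$ vertices with the following properties.
\begin{itemize}
\item[(i)] $H$ has at least $gM/8$ edges and maximum degree at most $2g$.
\item[(ii)] $H$ has no cycle of length at most $k$.
\item[(iii)] Let $t\geq2$, let $h_1,\dots,h_t$ be not necessarily distinct vertices of $H$, and for each pair $\{i,j\}\subset[t]$ of distinct indices let $Q_{ij}$ be a walk of length at most $k$ between $h_i$ and $h_j$. Then some vertex lies on $Q_{ij}$ for at least $ct^2$ pairs $\{i,j\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $r\geq3$ such that $\sigma:=r^2-2r-1$ satisfies $\rho\sigma>kr^2$. Consider the random graph on $M$ vertices with edge probability $g/M$. With probability $1-o(1)$, it has at least $gM/5$ edges and maximum degree at most $2g$. The expected number of cycles of length at most $k$ is $O(g^k)=o(M)$. For $v\leq(k-1)r^2+2r$, the expected number of subgraphs with $v$ vertices and $v+\sigma$ edges is
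\[
O\big(M^v(g/M)^{v+\sigma}\big)=O\big(g^{kr^2-\rho\sigma}\big)=o(1).
\]
Take an outcome with the above bounds on the edges and degrees, with at most $M$ such cycles, and with no such subgraph. Deleting an edge from each of these cycles gives a graph $H$ which satisfies (i), (ii) and
\begin{equation}\label{equ:sparse}
e(H')<v(H')+\sigma\quad\text{for every subgraph $H'$ with } v(H')\leq(k-1)r^2+2r.
\end{equation}

We verify (iii) with $c=1/(32(k+1)r^4)$. If $t<2r$, then $ct^2\leq1$ and there is nothing to prove. Suppose that $t\geq2r$ and (iii) fails. Then each of the walks meets fewer than $(k+1)ct^2$ of the walks. As $\binom{t-2}{2}\geq t^2/16$, for four uniformly random distinct indices $i,j,i',j'$, the walks $Q_{ij}$ and $Q_{i'j'}$ meet with probability at most $16(k+1)c=1/(2r^4)$. Choosing $2r$ distinct indices at random and taking a union bound, we find disjoint $r$-element sets $R,S\subset[t]$ such that
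\begin{equation}\label{equ:disjoint}
Q_{ij}\text{ and }Q_{i'j'}\text{ are vertex disjoint for all distinct }i,i'\in R\text{ and distinct }j,j'\in S.
\end{equation}
Let $H'$ be the union of the walks $Q_{ij}$ with $(i,j)\in R\times S$. From now on, we consider only these walks. The graph $H'$ is connected and has at most $(k-1)r^2+2r$ vertices.

For $i\in R$, let $U_i$ be the set of vertices that lie on $Q_{ij}$ for at least two values of $j\in S$. By (\ref{equ:disjoint}), $U_i$ is disjoint from every $Q_{i'j'}$ with $i'\neq i$. In particular, $h_j\notin U_i$ for $j\in S$, while $h_i\in U_i$. Therefore, there is an edge $e_{ij}$ with exactly one endpoint in $U_i$ which $Q_{ij}$ traverses an odd number of times. This edge is not on any $Q_{i'j'}$ with $i'\neq i$, as it has an endpoint in $U_i$. It is not on any $Q_{ij'}$ with $j'\neq j$ either, as then both of its endpoints would be in $U_i$.

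Let $q_{ij}\in\mathbb F_2^{E(H')}$ record the parity of the number of times $Q_{ij}$ traverses each edge. The edges $e_{ij}$ show that these $r^2$ vectors are linearly independent. The boundary map $\mathbb F_2^{E(H')}\to\mathbb F_2^{V(H')}$, which sends an edge to the sum of its endpoints, sends $q_{ij}$ to $h_i+h_j$. So it maps the span of the vectors $q_{ij}$ into a space of dimension at most $2r$. Its kernel, the cycle space of $H'$, must then have dimension at least $r^2-2r$. That is, $e(H')-v(H')+1\geq\sigma+1$, contradicting (\ref{equ:sparse}).
\end{proof}

Let $H[b]$ be the graph on $V(H)\times[b]$ in which $(h,x)$ and $(h',x')$ are adjacent whenever $hh'\in E(H)$. The sets $V_h=\{h\}\times[b]$ are its \emph{fibers}.

\begin{lemma}\label{lemma:fiber}
Let $H$ and $c$ be as in Lemma \ref{lemma:base}, and let $t\geq2$. For every short subdivision of $K_t$ in $H[b]$, there is a fiber whose number $s$ of branch vertices satisfies $ct^2\leq b+st$.
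\end{lemma}

\begin{proof}
The paths of the subdivision project to walks in $H$, so by (iii) some fiber meets at least $ct^2$ of them. At most $b$ paths have an internal vertex in this fiber, and at most $st$ have an endpoint in it.
\end{proof}

\subsection{A random set system}

To thin out the blow-up, we use sets $A_j\subset[b]$ with the following property: for every large $X\subset[b]$, once a few of the sets are discarded, the rest cover only a small part of the pairs in $X$. This is in the spirit of the theorem of Dinur and Friedgut \cite{DF} that intersecting families are essentially contained in juntas, but a direct argument suffices here.

\begin{lemma}\label{lemma:sets}
Let $K$ be a sufficiently large integer, $b\geq K^2$ and $L=\lceil\log_2b\rceil$. There are sets $A_1,\dots,A_{K^2}\subset[b]$, each of size between $b/(200K)$ and $b/(50K)$, with the following property. For every $X\subset[b]$, there is $J\subset[K^2]$ such that $|J|\leq100L^2$ and
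\[
\sum_{j\notin J}|A_j\cap X|^2\leq\frac{|X|^2}{4}+12L^2b.
\]
\end{lemma}

\begin{proof}
Put each element into each set independently with probability $p=1/(100K)$. As $pb\geq K/100$, the condition on the sizes fails with probability at most $2K^2e^{-K/800}=o(1)$. For nonempty $X\subset[b]$ and $I\subset[K^2]$, the inequality
\begin{equation}\label{equ:discrepancy}
\sum_{j\in I}|A_j\cap X|\leq6p|X||I|+2L(|X|+|I|)
\end{equation}
fails with probability at most $b^{-2(|X|+|I|)}$. There are at most $b^{x+i}$ pairs with $|X|=x$ and $|I|=i$, so the probability that (\ref{equ:discrepancy}) fails for some pair is at most $(\sum_{x\geq1}b^{-x})^2=o(1)$. Fix sets of the right sizes which satisfy (\ref{equ:discrepancy}) for all $X$ and $I$.

Given $X$, let $a_1\geq\dots\geq a_{K^2}$ be the numbers $|A_j\cap X|$ in decreasing order. Applying (\ref{equ:discrepancy}) to the $i$ largest of them gives $a_i\leq6p|X|+2L|X|/i+2L$. Since $\sum_{i>100L^2}i^{-2}\leq1/(100L^2)$, we get
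\[
\sum_{i>100L^2}a_i^2\leq3\left(36p^2K^2|X|^2+\frac{4|X|^2}{100}+4L^2K^2\right)\leq\frac{|X|^2}{4}+12L^2b.
\]
So we can let $J$ index the $\min\{100L^2,K^2\}$ largest intersections.
\end{proof}

\subsection{The two constructions --- Proof of Theorem \ref{thm:upper}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Note that $\alpha\rho>1$. We construct two graphs with at most $n$ vertices and at least $n^{1+\alpha}$ edges, to which isolated vertices can then be added. In both cases, $H$ is given by Lemma \ref{lemma:base} for a suitable $g$, and $b=\lfloor n/M\rfloor$. We will have $b\to\infty$, so $Mb^2\geq n^2/(4M)\geq n^2/(8g^\rho)$.

\medskip
\noindent\textbf{First construction.} Let $g=\lfloor n^{(1-\alpha)/(\rho-1)}/64\rfloor$. Then $b=\Theta(n^{\alpha-(1-\alpha)/(\rho-1)})$, where the exponent is positive. The graph $H[b]$ has at least
\[
\frac{gMb^2}{8}\geq\frac{n^2}{64g^{\rho-1}}\geq n^{1+\alpha}
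\]
edges. If it contains a short subdivision of $K_t$, then Lemma \ref{lemma:fiber} gives $ct^2\leq b+bt$. Hence
\begin{equation}\label{equ:first}
t=O(b)=O\left(n^{\alpha-\frac{1-\alpha}{\rho-1}}\right).
\end{equation}

\medskip
\noindent\textbf{Second construction.} Let $K=\lfloor n^{(1-\alpha)/(3\rho-1)}/64\rfloor$ and $g=K^3$. Then $b=\Theta(n^{\alpha-(1-\alpha)/(3\rho-1)})$. As $\alpha\rho>1$ implies $\alpha>3(1-\alpha)/(3\rho-1)$, we have $b\geq K^2$ for large $n$. Let $L$ and $A_1,\dots,A_{K^2}$ be as in Lemma \ref{lemma:sets}.

Every $h\in V(H)$ has at most $2K^3$ neighbors, so there is a labeling $f_h:N_H(h)\to[K^2]$ which uses each label at most $2K$ times. Let $G$ be the spanning subgraph of $H[b]$ in which, for $hh'\in E(H)$, we join $(h,x)$ and $(h',x')$ if and only if
\[
x\in A_{f_h(h')}\qquad\text{and}\qquad x'\in A_{f_{h'}(h)}.
\]
Using $3\rho-1\geq5$, we have
\[
e(G)\geq\frac{K^3M}{8}\left(\frac{b}{200K}\right)^2\geq\frac{n^2}{10^7K^{3\rho-1}}\geq n^{1+\alpha}.
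\]

Suppose that $G$ contains a short subdivision of $K_t$. Let $V_h$ be the fiber given by Lemma \ref{lemma:fiber}, let $\{h\}\times X$ be the set of branch vertices in $V_h$, and let $J$ be the set given by Lemma \ref{lemma:sets} for $X$. We count the $\binom{|X|}{2}$ paths of the subdivision with both endpoints in $V_h$.

At most $b$ of them have an internal vertex in $V_h$. Consider any other one, with endpoints $(h,x)$ and $(h,y)$. As $V_h$ is independent, the path has internal vertices. These project to a walk in $H-h$ of length at most $k-2$, which starts and ends at a neighbor of $h$. By (ii), it starts and ends at the same neighbor $h'$. Call $j=f_h(h')$ the \emph{type} of the path. The definition of $G$ implies that $x,y\in A_j$, so there are at most $|A_j\cap X|^2/2$ paths of type $j$. Moreover, every path of type $j$ has an internal vertex in the set
\[
\bigcup_{h':\,f_h(h')=j}\{h'\}\times A_{f_{h'}(h)},
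\]
whose size is at most $2K\cdot b/(50K)\leq b$. So there are also at most $b$ paths of type $j$. Using the latter bound for $j\in J$ and the former for $j\notin J$, we obtain
\[
\binom{|X|}{2}\leq b+100L^2b+\frac{|X|^2}{8}+6L^2b.
\]
Thus $|X|=O(L\sqrt b)$. Together with $ct^2\leq b+|X|t$, this gives
\begin{equation}\label{equ:second}
t=O(L\sqrt b)=O\left(n^{\frac\alpha2-\frac{1-\alpha}{6\rho-2}}\log n\right).
\end{equation}

As $\rho$ tends to $k=\ell+1$, the exponents in (\ref{equ:first}) and (\ref{equ:second}) tend to the two terms in the definition of $\beta$. Hence, if $\rho$ is close enough to $k$ and $n$ is large, one of the two graphs has the required property.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

\subsection{Sparse graphs}

Taking $k$ to be an even integer close to $\log n$, Theorem \ref{thm:rainbow} shows that average degree $Ct^2(\log n)^3$ forces a rainbow subdivision of $K_t$ in which all paths have length exactly $k$. If the lengths are not prescribed, then the theorem of Kuang and Wang \cite{KW} needs a smaller degree, and we do not improve on it.

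\subsection{Open problems}

Our results determine exactly which lengths guarantee a polynomially large clique, but they determine its exponent only up to the factors listed after Theorem \ref{thm:upper}.
\begin{itemize}
\item For odd $\ell$ and $\frac1{\ell+1}<\alpha<1$, find the optimal exponent in Theorem \ref{thm:main}. Already for $\ell=1$, we only know that it lies between $\alpha-\frac12$ and $\min\{2\alpha-1,\frac{6\alpha-1}{10}\}$.
\item For a fixed simple graph $F$ and even $k$, Theorem \ref{thm:rainbow} does not recover the saving of $n^{\epsilon(F,k)}$ in \cite{JLong}. Is there such a saving for rainbow $(k-1)$-subdivisions of $F$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} 12 (2003), 477--494.

\bibitem{BT} B. Bollob\'as and A. Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs, \emph{European J. Combin.} 19 (1998), 883--887.

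\bibitem{BuTa} B. Bukh and M. Tait, Tur\'an numbers of theta graphs, \emph{Combin. Probab. Comput.} 29 (2020), 495--507.

\bibitem{DF} I. Dinur and E. Friedgut, Intersecting families are essentially contained in juntas, \emph{Combin. Probab. Comput.} 18 (2009), 107--122.

\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{JLong} O. Janzer, The extremal number of longer subdivisions, \emph{Bull. London Math. Soc.} 53 (2021), 108--118.

\bibitem{JRainbow} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} 253 (2023), 813--840.

\bibitem{JS} O. Janzer and B. Sudakov, On the Tur\'an number of the hypercube, arXiv:2211.02015.

\bibitem{Jiang} T. Jiang, Compact topological minors in graphs, \emph{J. Graph Theory} 67 (2011), 139--152.

\bibitem{JLMY} T. Jiang, S. Letzter, A. Methuku and L. Yepremyan, Rainbow subdivisions of cliques, arXiv:2108.08814.

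\bibitem{JMY} T. Jiang, A. Methuku and L. Yepremyan, Rainbow Tur\'an number of clique subdivisions, \emph{European J. Combin.} 110 (2023), 103675.

\bibitem{JiSe} T. Jiang and R. Seiver, Tur\'an numbers of subdivided graphs, \emph{SIAM J. Discrete Math.} 26 (2012), 1238--1255.

\bibitem{KMSV} P. Keevash, D. Mubayi, B. Sudakov and J. Verstra\"ete, Rainbow Tur\'an problems, \emph{Combin. Probab. Comput.} 16 (2007), 109--126.

\bibitem{KLLT} J. Kim, J. Lee, H. Liu and T. Tran, Rainbow cycles in properly edge-colored graphs, \emph{Combinatorica} 44 (2024), 909--919.

\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{KP} A. Kostochka and L. Pyber, Small topological complete subgraphs of ``dense'' graphs, \emph{Combinatorica} 8 (1988), 83--86.

\bibitem{KW} P. Kuang and Y. Wang, Nearly tight bound for rainbow clique subdivisions in properly edge-colored graphs and applications, arXiv:2602.08390.

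\bibitem{Mader} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{MU} M. Mitzenmacher and E. Upfal, \emph{Probability and Computing}, Cambridge University Press, 2005.

\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Tomon} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles, \emph{Advances in Combinatorics} 2024:1; arXiv:2201.12309.

\bibitem{Wang} Y. Wang, Rainbow clique subdivisions, \emph{European J. Combin.} 116 (2024), 103868.

\end{thebibliography}

\end{document}
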